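\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Sl}{{\rm Sl}}
\newcommand{\PSl}{{\rm PSl}}
\newcommand{\Hom}{{\rm Hom}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{abs}[equation]{}

\begin{document}

\begin{abstract}
We determine the dimensions in which a non--trivial connected sum can be uniformized by a domain in the real projective sphere. In odd dimensions this never happens. In every even dimension $n$, all connected sums of copies of $S^1\times S^{n-1}$ occur. In particular there are closed real projective fourfolds of negative Euler characteristic, which solves the geography problem for oriented real projective fourfolds. We also uniformize ruled surfaces over curves of every genus $g\ge 2$, and we list the closed locally symmetric fourfolds that admit a projective uniformization after a finite covering.
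\end{abstract}

\title{Real projective uniformization, connected sums and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Every closed surface is the quotient of a simply connected domain in the projective sphere $\Sph^2=(\R^3\setminus 0)/\R_{>0}$ by a group of projective transformations. We say that a closed manifold $M_n$ has {\em projective uniformization} if the same holds with $\Sph^n$ in place of $\Sph^2$. For $n>2$ this is a strong condition, and so is the mere existence of a real projective structure.

The best understood examples are quotients of properly convex domains. In dimension four their Euler characteristics were recently determined by Tamburelli (\cite{Ta}) and by Riolo, Seppi and Slavich (\cite{RSS}, Theorem 1.3):

\begin{theorem}\label{convex}
A closed properly convex projective fourfold has $\chi\ge 0$. Every positive even integer is the Euler characteristic of a connected orientable one.
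\end{theorem}

One would like to know what remains without convexity. The usual way to lower $\chi$ is to form connected sums, and flat conformal structures pass to connected sums (\cite{Ku}). Projective geometry has no inversion in a round sphere, and here the corresponding statement is false: $\R\PP^n\#\R\PP^n$ has no projective structure for $n\ge3$. This is due to Cooper and Goldman for $n=3$ (\cite{CG}); for higher dimensions see \c{C}oban (\cite{Co}) and Choi (\cite{Ch}). So the question is in which dimensions connected sums occur at all.

For uniformizations the answer depends only on the parity of $n$:

\begin{theorem}\label{main}
For $n\ge 3$ the following conditions are equivalent:
\begin{enumerate}
\item Some closed $n$--manifold $M_1\# M_2$, where neither $M_i$ is a homotopy sphere, has projective uniformization.
\item For every $k\ge1$, the connected sum of $k$ copies of $S^1\times S^{n-1}$ has projective uniformization.
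\item $n$ is even.
\end{enumerate}
\end{theorem}

The manifolds in (2) have $\chi=2-2k$. Together with (\ref{convex}) they fill out the geography in dimension four:

\begin{corollary}\label{geo}
A pair of integers $(e,s)$ consists of the Euler characteristic and the signature of a closed connected oriented fourfold with a real projective structure if and only if $e$ is even and $s=0$.
\end{corollary}

Negative Euler characteristic is not confined to connected sums. We show in (\ref{ruled}) that $S^2\times C$ has projective uniformization for every closed orientable surface $C$ of odd genus $g\ge 3$, and that for even $g\ge2$ the non--trivial oriented $S^2$--bundle over $C$ does. This is the main existence statement in the following classification. For projective structures on the three--dimensional geometries see \cite{Mo}.

\begin{theorem}\label{sym}
For a closed locally symmetric Riemannian fourfold $M$ the following conditions are equivalent:
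\begin{enumerate}
\item Some finite covering of $M$ has projective uniformization.
\item The universal covering of $M$ is none of $\C\PP^2$, $S^2\times S^2$, the complex hyperbolic plane and the bidisc $\Hyp^2\times\Hyp^2$.
\end{enumerate}
\end{theorem}

No relation between the projective structure and the metric is assumed. Theorem (\ref{main}) is proved in sections~\ref{Schottky} and \ref{Odd}, Theorem (\ref{sym}) in sections~\ref{Ruled} and \ref{Bidisc}. The non--existence statements for odd $n$ and for the bidisc use the injectivity of the developing map, and we make no claim about other projective structures in these two cases.

All our constructions come from one family of hemispheres. In dimension four it looks as follows.

\begin{example}\label{ExIntro}
Let $\Sl_2(\R)$ act on $\Sph^4$ through $\mathfrak{sl}_2(\R)\oplus\R^2$. For a line $\ell\subset\R^2$ put
\[D(\ell)=\{[A,y]\mid y\in\ell,\ A\ell\subset\ell,\ \mbox{the eigenvalue of $A$ on $\ell$ is}\ \ge0\}.\]
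This is one half of a great $2$--sphere. Any two great $2$--spheres in $\Sph^4$ meet, but the $D(\ell)$ are pairwise disjoint, because the two eigenvalues of $A$ add up to zero.

1.) Choose $2k$ lines. Suitable thin balls around the corresponding hemispheres are paired by projective transformations, the exterior of one ball going to the interior of its partner. The resulting Schottky group uniformizes the connected sum of $k$ copies of $S^1\times S^3$.

2.) Remove all the $D(\ell)$. What is left is an $\Sl_2(\R)$--equivariant $S^2$--bundle over $\Hyp^2$. Its quotient by a torsion free cocompact lattice is a ruled surface.
\end{example}

The idea of removing halves of projective subspaces is not new. On $\Sph^2$ it underlies Drumm's crooked planes (\cite{Dr}) and the work of Choi and Goldman (\cite{ChG}). Stecker and Treib (\cite{ST}) turned it into a general theory for Anosov representations and oriented flag manifolds, which gives cocompact domains in $\Sph^{n}$ for Hitchin representations when $n\equiv 2 \bmod 4$. In these dimensions Burelle and Treib (\cite{BT}) constructed fundamental domains for Schottky groups. The new part of (3) $\Rightarrow$ (2) in (\ref{main}) is therefore the case $n\equiv 0\bmod 4$, which we reach by using a reducible representation of $\Sl_2(\R)$. The domain in (\ref{ExIntro}), 2.) is of the kind considered in \cite{ST}. We treat it directly, since we need the diffeomorphism type of the quotient.

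\medskip

\noindent{\bf Notations.} Manifolds are smooth and, unless they arise as submanifolds, connected. Dimensions are real. For a real vector space $V$ we put $\Sph(V)=(V\setminus0)/\R_{>0}$. An {\em $m$--hemisphere} is the image in $\Sph(V)$ of a closed half space of an $(m+1)$--dimensional linear subspace. A {\em ball} is a smoothly embedded closed disc of top dimension.

\section{Real projective structures}\label{Prelim}

\begin{abs}{\bf Development.}
The group $\Sl^\pm_{n+1}(\R)$ of matrices of determinant $\pm1$ acts faithfully on $\Sph^n$. A {\em projective structure} on $M_n$ is an atlas with values in $\Sph^n$ whose transition maps lie locally in this group. It determines a local diffeomorphism $\tilde M\to\Sph^n$ on the universal covering, equivariant under a representation of $\pi_1(M)$. Projective uniformization means that this developing map is injective for some projective structure. We then write $M=\Gamma\backslash\Omega$. Here $\Omega\subset\Sph^n$ is open and simply connected, and $\Gamma\simeq\pi_1(M)$ is a discrete subgroup of $\Sl_{n+1}^\pm(\R)$ acting freely and properly on $\Omega$.

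Projective uniformization passes to finite coverings. Closed manifolds of constant curvature have it. A closed simply connected manifold with a projective structure is a sphere, since its developing map is a covering.
\end{abs}

\begin{abs}{\bf Products with a circle.}\label{circle}
If $M=\Gamma\backslash\Omega$ has projective uniformization, then so does $M\times S^1$. Indeed, let $\hat\Omega\subset\R^{n+1}\setminus0$ be the cone over $\Omega$, and view $\R^{n+1}$ as an open hemisphere of $\Sph^{n+1}$. Then $\Gamma\backslash\hat\Omega$ is a principal $\R_{>0}$--bundle over $M$, hence trivial. Divide by multiplication by $2$.
\end{abs}

\begin{abs}{\bf Characteristic classes.}\label{classes}
Let $M$ carry a projective structure, and let $\mathcal V$ be the flat bundle of rank $n+1$ defined by the holonomy. The developing map gives an oriented line subbundle $L\subset\mathcal V$ with $T_M=\Hom(L,\mathcal V/L)$. So $T_M\oplus\R\simeq\mathcal V$, and the real Pontryagin classes of $M$ vanish. If $M$ is a closed oriented fourfold, it follows that the signature is zero. Then $\chi(M)$ is even by Poincar\'e duality.
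\end{abs}

\section{Hemispheres and Schottky groups}\label{Schottky}
In this section $n=2m\ge4$.

\begin{lemma}\label{disjoint}
The sphere $\Sph^{2m}$ contains infinitely many pairwise disjoint $m$--hemispheres.
\end{lemma}

\begin{proof}
Let $V=\mathfrak{sl}_2(\R)\oplus(\R^2)^{m-1}$, of dimension $2m+1$. For a line $\ell\subset\R^2$, the vectors $(A,y_1,\dots,y_{m-1})$ with $A\ell\subset\ell$ and all $y_j\in\ell$ form a subspace of dimension $m+1$. The eigenvalue of $A$ on $\ell$ is a non--zero linear form on it. Let $D(\ell)$ be the hemisphere where this form is $\ge0$.

Suppose a vector satisfies these conditions for two lines $\ell\ne\ell'$. Then all $y_j$ vanish. Moreover $A$ is diagonalizable with non--negative eigenvalues and trace zero, so $A=0$. Hence $D(\ell)\cap D(\ell')=\emptyset$.
\end{proof}

\begin{lemma}\label{pair}
Let $D^+,D^-\subset\Sph^{2m}$ be disjoint $m$--hemispheres with neighbourhoods $N^+,N^-$. Then there are balls $B^\pm\subset N^\pm$ and $\gamma\in\Sl_{2m+1}(\R)$ such that
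\[\gamma(\Sph^{2m}\setminus{\rm int}\,B^-)=B^+.\]
\end{lemma}

\begin{proof}
The linear spans of $D^+$ and $D^-$ intersect in dimension $\ge1$. They do not share a plane, since two closed half planes in a plane have a non--zero vector in common. So they intersect in a line $\R e$. Each hemisphere contains at least one of $[\pm e]$. As they are disjoint, each contains exactly one, and contains it as an interior point. Hence there are coordinates $(u,t,w)\in\R^m\times\R\times\R^m$ with
\[D^+=\{w=0,\ t\ge0\},\qquad D^-=\{u=0,\ t\le0\}.\]
Put $g_\lambda(u,t,w)=(\lambda u,t,\lambda^{-1}w)$.

Let $x_j\to x=[u,t,w]\notin D^-$ and $\lambda_j\to\infty$. If $u\ne0$, all limit points of $g_{\lambda_j}x_j$ lie in $\{t=0,w=0\}$. If $u=0$, then $t>0$, and all limit points satisfy $w=0$ and $t\ge0$. So $g_\lambda K\subset N^+$ for $\lambda\gg0$ whenever $K$ is compact and disjoint from $D^-$. In the same way $g_\lambda^{-1}K\subset N^-$ for $\lambda\gg0$ if $K$ is compact and disjoint from $D^+$.

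Since $D^+$ is a smoothly embedded disc, it lies in the interior of a ball $B$ disjoint from $D^-$. By the disc theorem (\cite{Pa}), $B'=\Sph^{2m}\setminus{\rm int}\,B$ is a ball as well, and it is disjoint from $D^+$. For $\lambda\gg0$ take $B^+=g_\lambda B$, $B^-=g_\lambda^{-1}B'$ and $\gamma=g_\lambda^2$.
\end{proof}

\begin{proof}[Proof of (3) $\Rightarrow$ (2) $\Rightarrow$ (1) in (\ref{main})]
By (\ref{disjoint}) and (\ref{pair}) there are pairwise disjoint balls $B_1^\pm,\dots,B_k^\pm$ and $\gamma_i\in\Sl_{n+1}(\R)$ with $\gamma_i(\Sph^n\setminus{\rm int}\,B_i^-)=B_i^+$. Let $F$ be the complement of the interiors of all these balls, and let $\Gamma=\langle\gamma_1,\dots,\gamma_k\rangle$.

Now Klein's ping--pong argument applies. A reduced word beginning with $\gamma_i^{\pm1}$ maps $F$ into $B_i^\pm$, and into the interior of $B_i^\pm$ if its length is at least two. So $\Gamma$ is free. Two distinct translates of $F$ meet only if they are adjacent in the Cayley tree, and then they lie on the two sides of a common boundary sphere. It follows that $\Omega=\Gamma F$ is open and that $\Gamma$ acts freely and properly on it. As $n\ge3$, the domain $F$ is simply connected, and so is $\Omega$ by van Kampen's theorem.

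The quotient $\Gamma\backslash\Omega$ is orientable and arises from $F$ by identifying $\partial B_i^-$ with $\partial B_i^+$. Each gluing map extends to a diffeomorphism of discs, so by the disc theorem it is concordant to a standard one. Hence $\Gamma\backslash\Omega$ is diffeomorphic to the connected sum of $k$ copies of $S^1\times S^{n-1}$. This is (2), and the case $k=2$ gives (1).
\end{proof}

\begin{proof}[Proof of (\ref{geo})]
The conditions are necessary by (\ref{classes}). The even numbers $e\le0$ are realized by the connected sums just constructed, the even numbers $e>0$ by (\ref{convex}).
\end{proof}

\section{Odd dimensions}\label{Odd}
In this section $n=2m+1\ge3$, and (co)homology has coefficients in $\Z/2$ unless stated otherwise. The obstruction is of Borsuk--Ulam type. It uses only that projective transformations commute with the antipodal map.

\begin{proposition}\label{BU}
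Let $\Sph^{2m+1}=U_1\cup U_2$, where $U_i$ is open and $H_m(U_i)=0$. Then there is an index $i$ such that $U_i\cap\gamma U_i\ne\emptyset$ for all $\gamma\in\Sl^\pm_{2m+2}(\R)$.
\end{proposition}

\begin{proof}
We may assume that neither $U_i$ is the whole sphere. Let $\pi:\Sph^n\to\R\PP^n$ be the double covering and $w\in H^1(\R\PP^n)$ its class. Put
\[f(x)={\rm dist}(x,\Sph^n\setminus U_1)-{\rm dist}(x,\Sph^n\setminus U_2).\]
Then $f(x)\ge0$ implies $x\in U_1$, and $f(x)\le0$ implies $x\in U_2$. So $\R\PP^n$ is covered by the three open sets
\[O_0=\pi(\{x\mid f(x)>f(-x)\}),\qquad O_i=\pi(U_i\cap-U_i),\quad i=1,2.\]
The covering $\pi$ is trivial over $O_0$, so $w|_{O_0}=0$. Since $w\cdot w^m\cdot w^m\ne0$, the class $w^m$ cannot vanish on both $O_1$ and $O_2$. Hence for one $i\in\{1,2\}$ there is a singular $m$--cycle $z$ in $O_i$ with $[z]\ne0$ in $H_m(\R\PP^n)$.

Consider the transfer sequence of singular chain complexes
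\[0\longrightarrow C_*(\R\PP^n)\stackrel{\tau}{\longrightarrow}C_*(\Sph^n)\stackrel{\pi_*}{\longrightarrow}C_*(\R\PP^n)\longrightarrow0.\]
The cycle $\tau z$ lies in $U_i$, so $\tau z=\partial c$ for a chain $c$ in $U_i$. Then $\pi_*c$ is a cycle, and the connecting homomorphism sends its class to $[z]$. Therefore $[\pi_*c]\ne0$ in $H_{m+1}(\R\PP^n)$.

For any $\gamma$, the class $[\gamma z]\in H_m(\R\PP^n)$ is non--zero as well. So $\pi_*c$ and $\gamma z$ have intersection number one, and their supports meet. The full preimage of the support of $\gamma z$ lies in $\gamma U_i$. Hence $c$ meets $\gamma U_i$.
\end{proof}

\begin{proof}[Proof of (1) $\Rightarrow$ (3) in (\ref{main})]
Suppose $M=M_1\#M_2=\Gamma\backslash\Omega$ with $n$ odd. The connecting sphere is simply connected, so it lifts to a smoothly embedded sphere $\Sigma\subset\Omega$. Cut $\Omega$ along all translates of $\Sigma$, and let $X_1,X_2$ be the two open pieces adjacent to $\Sigma$, with $X_i$ lying over $M_i$. The stabilizer of $X_i$ is isomorphic to $\pi_1(M_i)$.

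The sphere $\Sigma$ divides $\Sph^n$ into two compact domains $A_1\supset X_1$ and $A_2\supset X_2$. Both are acyclic over $\Z$ by Alexander duality. If $\pi_1(M_i)$ is trivial, then the closure of $X_i$ in $\Omega$ is compact with boundary $\Sigma$, so it equals $A_i$. Then $M_i$ is a homotopy sphere, which was excluded. So both groups are non--trivial.

Choose $\gamma_1\ne1$ in the stabilizer of $X_2$. Then $\gamma_1\Sigma$ is a boundary sphere of $X_2$ different from $\Sigma$, and it lies in the interior of $A_2$. The connected set $A_1\cup X_2$ misses $\gamma_1\Sigma$. It therefore lies on the same side of $\gamma_1\Sigma$ as $X_2=\gamma_1X_2$, that is, in the interior of $\gamma_1A_2$. Hence $A_1\cap\gamma_1A_1=\emptyset$. By symmetry $A_2\cap\gamma_2A_2=\emptyset$ for some $\gamma_2\in\Gamma$.

Let $U_i$ be the union of $A_i$ and a thin open collar. Then $U_i$ is acyclic, $U_1\cup U_2=\Sph^n$, and $U_i\cap\gamma_iU_i=\emptyset$ for both $i$. This contradicts (\ref{BU}) and completes the proof of (\ref{main}).
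\end{proof}

\section{Ruled surfaces}\label{Ruled}
Let $G=\Sl_2(\R)$ act on $V=\mathfrak{sl}_2(\R)\oplus\R^2$ by $h(A,y)=(hAh^{-1},hy)$. Put $K={\rm SO}(2)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. With $D(\ell)$ as in (\ref{ExIntro}), the set
\[\Omega=\Sph(V)\setminus\bigcup_{\ell\in\R\PP^1}D(\ell)\]
is open and $G$--invariant. We are going to prove:

\begin{theorem}\label{ruled}
There is a $G$--equivariant diffeomorphism $\Omega\simeq G\times_KS^2$. Let $\Gamma\subset G$ be a torsion free cocompact lattice, and let $g$ be the genus of $C=\Gamma\backslash\Hyp^2$. Then $\Gamma\backslash\Omega$ is diffeomorphic to $S^2\times C$ if $g$ is odd, and to the non--trivial oriented $S^2$--bundle over $C$ if $g$ is even.
\end{theorem}

Fuchsian surface groups lift to $\Sl_2(\R)$, so every $g\ge2$ occurs.

\begin{abs}{\bf Orbits.}\label{orbits}
Consider the $G$--invariant polynomials
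\[\delta=\det A,\qquad b=\det(y,Ay),\]
of degrees $2$ and $3$. By definition, $[A,y]\in\Omega$ if and only if either $y=0$ and $\delta>0$, or $y\ne0$ and $Ay\notin\R_{\ge0}\,y$.

In the first case $[A,y]$ lies in the orbit of one of the points $[\pm J,0]$. In the second case either $b\ne0$, or $y$ is an eigenvector with negative eigenvalue and $\delta<0$. So $(\delta,b)\notin\R_{\ge0}\times0$ in the second case, and $(\delta,b)\ne(0,0)$ everywhere over $\Omega$.

In the second case $(\delta,b)$ determines the orbit of the vector $(A,y)$. To see this, move $y$ to $e_1$, so that $A=\left(\begin{smallmatrix}a&c\\b&-a\end{smallmatrix}\right)$. The stabilizer of $e_1$ acts by
\[(a,b,c)\mapsto(a+sb,\ b,\ c-2sa-s^2b),\qquad s\in\R.\]
If $b\ne0$, we can achieve $a=0$, and then $c=-\delta/b$. If $b=0$, then $a=-\sqrt{-\delta}\ne0$, and we can achieve $c=0$.
\end{abs}

\begin{lemma}\label{arc}
There is a continuous path $\sigma:[0,\pi]\to\Omega$ meeting every $G$--orbit.
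\end{lemma}

\begin{proof}
Put
\[\sigma(\theta)=\left[\begin{pmatrix}-\sin\theta&-\cos\theta\\ \cos\theta&\sin\theta\end{pmatrix},\ \sin\theta\cdot e_1\right].\]
Then $\delta=\cos2\theta$ and $b=\sin^2\theta\cos\theta$. The end points are $[\pm J,0]$. In between, $b$ vanishes only at $\theta=\pi/2$, where $Ay=-y$. So $\sigma$ lies in $\Omega$.

The path $(\delta,b)$ runs from $(1,0)$ through $\{b>0\}$ to $(-1,0)$, and back through $\{b<0\}$. For $0<\theta<\pi$ it therefore meets every orbit of the scaling $(\delta,b)\mapsto(t^2\delta,t^3b)$, $t>0$, in the complement of $\R_{\ge0}\times0$. Now apply (\ref{orbits}).
\end{proof}

\begin{lemma}\label{proj}
There is a smooth $G$--equivariant map $p:\Omega\to G/K$.
\end{lemma}

\begin{proof}
View $G/K$ as the space of positive definite quadratic forms on $\R^2$ up to scale. Represent each point of $\Omega$ by the unique vector $(A,y)$ with $\delta^6+b^4=1$. We attach a positive definite form to it on each of three invariant open sets:
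\begin{itemize}
\item On $\{\delta>0\}$, the form $v\mapsto\det(v,Av)$ is definite. Take it with the sign that makes it positive.
\item On $\{b\ne0\}$, take the form for which $y,Ay$ is an orthonormal basis.
\item On $\{\delta<0\}$, write $y=y_++y_-$ according to the positive and the negative eigenvalue of $A$. Then $y_-\ne0$ by the definition of $\Omega$. Let $y'$ be the eigenvector for the positive eigenvalue with $\det(y_-,y')=1$. Take the form for which $y_-,y'$ is an orthonormal basis.
\end{itemize}
These assignments are smooth and equivariant, and the three sets cover $\Omega$. Add them up using a partition of unity pulled back from the curve $\delta^6+b^4=1$.
\end{proof}

\begin{proof}[Proof of (\ref{ruled})]
By equivariance, $p$ is a submersion and $\Omega\simeq G\times_KF$, where the surface $F$ is the fiber over the base point. Choose a continuous path $h:[0,\pi]\to G$ with $p(\sigma(\theta))=h(\theta)K$. By (\ref{arc}),
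\[F=K\cdot\{h(\theta)^{-1}\sigma(\theta)\mid0\le\theta\le\pi\}.\]
So $F$ is compact and connected.

The only fixed points of $K$ in $\Sph(V)$ are $[\pm J,0]$. Both lie in $F$, as $K$ has only one fixed point in $G/K$. An isolated fixed point of a circle action on a surface has index one. Thus $\chi(F)=2$ and $F\simeq S^2$. In particular $\Omega$ is simply connected, $\Gamma$ acts freely and properly, and $\Gamma\backslash\Omega$ is an oriented $S^2$--bundle over $C$.

The orbit of $[J,0]$ defines a section. The group $K$ acts with weight $\pm2$ on its tangent space, and with weight $\pm1$ on its normal space, which is the summand $\R^2$ of $V$. So the section has self--intersection $\pm(g-1)$. An oriented $S^2$--bundle over $C$ is determined by the parity of the self--intersection of a section, and it is trivial in the even case.
\end{proof}

\section{Quotients of the bidisc}\label{Bidisc}
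The remaining ingredient of (\ref{sym}) is the following.

\begin{theorem}\label{bidisc}
No closed manifold locally isometric to $\Hyp^2\times\Hyp^2$ has projective uniformization.
\end{theorem}

We need two lemmas. Put $V=\R^5$.

\begin{lemma}\label{odd}
Let $M=\Gamma\backslash\Omega$ be a closed fourfold with projective uniformization and $\Gamma$ infinite. If $\Gamma$ preserves a subspace $W\subset V$ of dimension $1$ or $3$, then $\chi(M)\le0$.
\end{lemma}

\begin{proof}
The projection $\Sph(V)\setminus\Sph(W)\to\Sph(V/W)$ is an equivariant submersion. Its fibers are open hemispheres of dimension $\dim W$ with boundary $\Sph(W)$.

Let $\dim W=1$. Since $\Gamma$ is infinite and acts freely, $\Omega$ misses $\Sph(W)$. The fibers define a line field on $M$, so $\chi(M)=0$.

Let $\dim W=3$. Then $R=\Gamma\backslash(\Omega\cap\Sph(W))$ is a closed surface in $M$, possibly empty or disconnected. The fibers define a hyperplane field on $M\setminus R$ which is transverse to the boundary of a thin tubular neighbourhood $T$ of $R$. So there is a complementary line field on $M\setminus{\rm int}\,T$ tangent to $\partial T$. Doubling shows $\chi(M\setminus{\rm int}\,T)=0$, hence $\chi(M)=\chi(R)$.

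If a component of $R$ were a sphere or a projective plane, then $\Omega$ would contain the compact invariant set $\Sph(W)$. This is impossible for a proper action of an infinite group. So $\chi(R)\le0$.
\end{proof}

\begin{lemma}\label{split}
Let $\Gamma=\Gamma_1\times\Gamma_2$ be finitely generated. Let $A,B$ be irreducible real representations of $\Gamma$ of finite dimension with $\Hom_{\Gamma_i}(B,A)=0$ for $i=1,2$. Then every extension of $B$ by $A$ splits.
\end{lemma}

\begin{proof}
Put $X=\Hom(B,A)$. Since $X^{\Gamma_1}=0$, the group $H^1(\Gamma,X)$ injects into $H^1(\Gamma_1,X)^{\Gamma_2}$. By the theorems of Clifford and Chevalley, $X$ is a semisimple $\Gamma_2$--module, and by assumption it has no invariants. The $\Gamma_2$--module $H^1(\Gamma_1,X)$ is a subquotient of a finite sum of copies of $X$. So it has no invariants either.
\end{proof}

\begin{proof}[Proof of (\ref{bidisc})]
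Assume $M=\Gamma\backslash\Omega$. We may pass to subgroups of finite index. So we may assume that $\Gamma$, as an abstract group, is either an irreducible lattice in $\PSl_2(\R)^2$ or a product of two surface groups. In both cases $\chi(M)>0$. By (\ref{odd}),
\begin{equation}\label{noodd}
V\mbox{ has no invariant subspace of dimension $1$ or $3$.}
\end{equation}

{\em 1. Case. $\Gamma$ is an irreducible lattice.} By Margulis' superrigidity and arithmeticity theorems (\cite{Ma}, Chapters VII--IX), the identity component of the Zariski closure of any linear image of $\Gamma$ in characteristic zero is semisimple, with all simple factors of type $A_1$. We may assume that the closure is connected. Then $V$ is completely reducible, and it has an irreducible summand of odd dimension. By (\ref{noodd}) this summand is $V$. Having odd dimension, it is absolutely irreducible.

As $5$ is prime, the Zariski closure has only one simple factor. So $\Gamma$ is a discrete subgroup of ${\rm SO}(2,1)$ or ${\rm SO}(3)$. This is impossible, since $\Gamma$ has cohomological dimension four.

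\smallskip

{\em 2. Case. $\Gamma=\Gamma_1\times\Gamma_2$.} Here $M=C_1\times C_2$, where $C_i$ has genus $g_i\ge2$. The representation $V$ is faithful, so each $\Gamma_i$ has non--solvable image on some composition factor of $V$. If such a factor has dimension $2$, $3$ or $5$, it is absolutely irreducible. Over $\C$ it is then an outer tensor product of prime dimension. Hence $\Gamma_i$ acts irreducibly on it, and the other group acts by scalars.

By (\ref{noodd}), the dimensions of the factors of a composition series, starting with the submodule, are
\[(5),\quad(4,1),\quad(2,3)\quad\mbox{or}\quad(2,2,1).\]
Type $(5)$ is excluded by what was just said.

In type $(4,1)$, both $\Gamma_i$ have non--solvable image on the submodule. So neither has a common eigenvector in it, as the corresponding eigenspace would be $\Gamma$--invariant. Then $V$ splits by (\ref{split}), contradicting (\ref{noodd}).

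In type $(2,3)$, each $\Gamma_i$ acts irreducibly on one factor and by scalars on the other. Again $V$ splits by (\ref{split}), contradicting (\ref{noodd}).

In type $(2,2,1)$ the same argument shows that the invariant hyperplane splits as $V_1\oplus V_2$, where $\dim V_i=2$, $\Gamma_i$ acts irreducibly on $V_i$, and the other group acts on $V_i$ by scalars. We may assume that these scalars and all determinants on $V_1$ and $V_2$ are positive. Let $\mathcal V_i$ be the flat bundle on $M$ defined by $V_i$. Topologically it is pulled back from a flat bundle on $C_i$, whose Euler number we denote by $e_i$. Milnor's inequality (\cite{Mi}) gives
\begin{equation}\label{MW}
|e_i|\le g_i-1.
\end{equation}

{\em (i) $e_1\ne0$.} The commutator subgroup of $\Gamma_2$ fixes $\Sph(V_1)$ pointwise, so $\Omega$ misses $\Sph(V_1)$. Likewise $\Omega$ misses $\Sph(V_2)$. In the notation of (\ref{classes}), $\mathcal V_1$ therefore embeds into $\mathcal V/L\simeq T_M$. Its Euler class divides that of $T_M$, and $\chi(M)\ne0$ implies $e_1\ne0$.

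{\em (ii) $\Omega$ misses $\Sph(V_1\oplus V_2)$.} The real Euler class vanishes on elementary and on virtually free subgroups of $\PSl_2(\R)$. So by (i) the image of $\Gamma_1$ in $\PSl(V_1)$ is dense or a cocompact lattice. The image of $\Delta=[\Gamma_1,\Gamma_1]$ is then dense, or a non--trivial normal subgroup of a cocompact lattice. In either case the pairs of fixed points of its hyperbolic elements are dense in $\PP(V_1)\times\PP(V_1)$. Note that $\Delta$ acts with determinant one on $V_1$ and trivially on $V_2$.

Suppose $[v,w]\in\Omega$ with $v\in V_1$ and $w\in V_2$. Then $v\ne0$ by (i). As $\Omega$ is open, there are $\gamma\in\Delta$, $\lambda>1$ and $v_\pm\in V_1$ close to $v$ with $\gamma v_\pm=\lambda^{\pm1}v_\pm$ and $[v_\pm,w]\in\Omega$. For $j\to\infty$,
\[x_j=[v_-+\lambda^{-j}v_+,w]\to[v_-,w],\qquad \gamma^jx_j=[\lambda^{-j}v_-+v_+,w]\to[v_+,w].\]
This contradicts properness.

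{\em (iii) Conclusion.} By (ii), the bundle $\mathcal V_1\oplus\mathcal V_2$ maps isomorphically onto $\mathcal V/L\simeq T_M$. Hence
\[4(g_1-1)(g_2-1)=\chi(M)=|e_1e_2|,\]
which contradicts (\ref{MW}).
\end{proof}

\begin{proof}[Proof of (\ref{sym})]
Assume (1). A closed simply connected projective fourfold is a sphere, which excludes $\C\PP^2$ and $S^2\times S^2$. A compact complex hyperbolic surface has signature $\chi/3>0$, which is excluded by (\ref{classes}). The bidisc is excluded by (\ref{bidisc}).

Assume (2). By the classification of symmetric spaces, the universal covering of $M$ has constant curvature, or is $S^2\times\Hyp^2$, or is $S^j\times\R^{4-j}$ or $\Hyp^j\times\R^{4-j}$ with $j\in\{2,3\}$. In constant curvature there is nothing to prove.

In the cases with a flat factor, a finite covering of $M$ is diffeomorphic to the product of a torus with $S^j$ or with a closed hyperbolic manifold (see \cite{Hi}, and \cite{Eb} for the hyperbolic case). Here (\ref{circle}) applies.

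In the case $S^2\times\Hyp^2$, a finite covering of $M$ is an oriented $S^2$--bundle over a closed orientable surface of genus $\ge2$. After a connected double covering of the base, the bundle is trivial and the genus is odd. Now (\ref{ruled}) applies.
\end{proof}

\end{document}
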